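\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{Remark}{Remark}
\newcommand{\bA}{\mathbf A}\newcommand{\bB}{\mathbf B}\newcommand{\bH}{\mathbf H}
\newcommand{\bI}{\mathbf I}\newcommand{\bM}{\mathbf M}\newcommand{\bN}{\mathbf N}
\newcommand{\bZ}{\mathbf Z}\newcommand{\bc}{\mathbf c}\newcommand{\be}{\mathbf e}
\newcommand{\bg}{\mathbf g}\newcommand{\bh}{\mathbf h}\newcommand{\bp}{\mathbf p}
\newcommand{\bv}{\mathbf v}\newcommand{\bw}{\mathbf w}\newcommand{\bx}{\mathbf x}
\newcommand{\E}{{\tt E}}\newcommand{\Pout}{\mathsf{P_{out}}}
\newcommand{\gopt}{\gamma_{\mathsf{opt}}}

\title{Exact Outage Probability and Global Optimization of Wireless-Powered Full-Duplex Relaying with Optimum Beamforming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
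\maketitle

\begin{abstract}
We study a full-duplex decode-and-forward relay with $M_R$ receive and $M_T$ transmit antennas that harvests its energy from the source. Mohammadi \emph{et al.} computed its optimum beamformers through a sequence of semidefinite programs and evaluated their outage probability by simulation. We derive this outage probability exactly, for all antenna numbers, signal-to-noise ratios (SNRs) and loop interference levels, as a double integral of a Hankel determinant of order $\min(M_R,M_T)-1$. The leading high-SNR term follows in every case. The diversity order is $\min(M_R,M_T)$ unless $M_R=M_T=1$. When $M_R\ge M_T\ge2$, the outage probability is asymptotically equal to that of a relay without loop interference, uniformly in the interference power. We also replace the semidefinite programs by the minimization of an explicit unimodal function of one variable. The throughput can have a non-global local maximum in the time split, but its global maximum can be reached to within $2^{-L}$ in time polynomial in $L$ and the input size.
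\end{abstract}

\section{Introduction}
A full-duplex (FD) relay receives and forwards in the same band at the same time. Its main obstacle is the loop interference (LI) from its own transmitter~\cite{Sab}, which antenna arrays can suppress spatially~\cite{Rii}. When the relay is charged by the source, a longer charging period strengthens the second hop, but it also raises the LI and shortens the data phase~\cite{Zhong}.

Mohammadi \emph{et al.}~\cite{Moh} studied this tradeoff for a multiple antenna relay. For a fixed time split they showed that the optimum transmit beamformer has a closed form in two scenarios, and that it is otherwise obtained from a tight semidefinite relaxation (SDR), solved as a sequence of feasibility problems~\cite[Props.~1, 2]{Moh}. They chose the time split by a grid search or by alternating optimization. Their outage analysis covers only suboptimum schemes. Among these, transmit and receive zero-forcing (TZF and RZF) have diversity orders $\min(M_R,M_T-1)$ and $\min(M_R-1,M_T)$~\cite[Props.~5, 6]{Moh}. The outage probability of the optimum scheme was left open.

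Related work follows the same pattern. Chalise \emph{et al.}~\cite{Cha} combine SDR with a grid search for a wireless-powered bidirectional link. For a rank-one amplify-and-forward FD relay, Shi \emph{et al.}~\cite{Shi} give a local method, and a global search for two-antenna arrays. A closed-form transmit beamformer for an FD small cell appears in~\cite{Atz}. Outage analyses of multiple antenna FD relays treat designs such as zero-forcing and antenna selection~\cite{Sur,Nam,Mob}. We know of no exact outage result for jointly optimum receive and transmit beamformers with general antenna numbers.

This paper analyzes the optimum scheme of~\cite{Moh} in its original model. The contributions are the following.
\begin{enumerate}
\item For a fixed time split, the optimum signal-to-interference-plus-noise ratio (SINR) is either attained by TZF or equals the infimum of an explicit unimodal scalar function. After one eigendecomposition, each value of this function costs $O(M_T)$ operations (Proposition~\ref{p:beam}).
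\item The optimized throughput need not be unimodal in the time split. The joint problem can nevertheless be solved globally in time polynomial in the number of accuracy bits (Proposition~\ref{p:alpha}).
\item Our main result is the exact outage probability of the optimum scheme for all $M_R,M_T\ge1$ and all system parameters (Proposition~\ref{p:out}). It gives the exact delay-constrained throughput.
\item We find the leading high-SNR term, including its constant, for every antenna configuration, and determine exactly when the LI causes no asymptotic loss (Proposition~\ref{p:asym}).
\end{enumerate}

Section~\ref{s:model} sets up the problem. Sections~\ref{s:beam} and~\ref{s:alpha} optimize the beamformers and the time split. Section~\ref{s:out} contains the outage analysis, Section~\ref{s:disc} compares it with earlier results, and Section~\ref{s:conc} concludes.

\emph{Notation:} Vectors and matrices are bold, $(\cdot)^\dag$ is the conjugate transpose, and $\bA\succ0$ means that $\bA$ is positive definite. We write $y_+=\max(y,0)$ and $P(n,y)=\int_0^y t^{n-1}e^{-t}dt/\Gamma(n)$. A \emph{standard Gaussian} vector or matrix has independent $\mathcal{CN}(0,1)$ entries. $\E\{X;\mathcal Y\}$ is the expectation of $X$ times the indicator of $\mathcal Y$, and $f\sim g$ means $f/g\to1$. Empty products, empty determinants and zeroth powers equal one.

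\section{System Model and Problem Formulation}\label{s:model}
We use the model of~\cite{Moh} and write $m=M_R$ and $n=M_T$. The source and the destination have one antenna each and no direct link. The source--relay channel $\bh\in\mathbb C^m$ and the relay--destination channel $\bg^\dag$, $\bg\in\mathbb C^n$, are standard Gaussian. The residual LI channel $\bH\in\mathbb C^{m\times n}$ has independent $\mathcal{CN}(0,\sigma^2)$ entries with $\sigma>0$. The three channels are independent and known at the relay. In statements about a fixed realization we assume $\bh\ne\mathbf0$ and $\bg\ne\mathbf0$.

A fraction $\alpha\in(0,1)$ of each block is used for harvesting, with efficiency $\eta$. Let $\rho_1$ and $\rho_2$ be the source power divided by the noise power at the relay and at the destination. Let $d_1,d_2$ be the hop lengths and $\tau$ the path loss exponent. Put
\[
\kappa=\frac{\eta\alpha}{1-\alpha},\qquad a=\frac{\rho_1}{d_1^\tau},\qquad
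\theta=\frac{\rho_2}{\rho_1d_2^\tau},\qquad S=a\|\bh\|^2,\qquad \be=\frac{\bh}{\|\bh\|}.
\]
The optimum scheme of~\cite{Moh} attains the end-to-end SINR
\begin{equation}\label{e:gopt}
\gopt=\max_{\|\bw_r\|=\|\bw_t\|=1}\min\left(\frac{S|\bw_r^\dag\be|^2}{1+\kappa S|\bw_r^\dag\bH\bw_t|^2},\ \kappa\theta S|\bg^\dag\bw_t|^2\right)\in(0,S].
\end{equation}
Its instantaneous throughput is $R(\alpha)=(1-\alpha)\log_2(1+\gopt)$. With $R(0)=R(1)=0$, this function is continuous on $[0,1]$. Our goals are to compute $\gopt$, to maximize $R$, and to find the distribution of $\gopt$.

\section{Optimum Receive/Transmit Beamforming}\label{s:beam}
Fix $\alpha$ and the channels, and define
\[
\bp=\bH^\dag\be,\qquad \bB=\bH^\dag(\bI-\be\be^\dag)\bH,\qquad \bN_0=\bB+\frac{\bI}{\kappa S}\succ0 .
\]
As in~\cite{Moh}, the best receiver for a given unit vector $\bw_t=\bw$ is proportional to $(\bI+\kappa S\bH\bw\bw^\dag\bH^\dag)^{-1}\be$. By the Sherman--Morrison formula, the two hops then have SINRs
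\[
f_1(\bw)=\frac{S\,\bw^\dag\bN_0\bw}{\bw^\dag\bN_0\bw+|\bp^\dag\bw|^2},\qquad f_2(\bw)=\kappa\theta S|\bg^\dag\bw|^2 .
\]
For $0<t<S$ let $\bA_t=\bp\bp^\dag-(S/t-1)\bN_0$. Then $f_1(\bw)\ge t$ is equivalent to $\bw^\dag\bA_t\bw\le0$. Define
\[
\Phi(\bA,\bg)=\max\{|\bg^\dag\bw|^2:\ \|\bw\|=1,\ \bw^\dag\bA\bw\le0\},
\]
with value $0$ if no $\bw$ is feasible. We obtain
\begin{equation}\label{e:equiv}
\gopt<t\quad\Longleftrightarrow\quad\Phi(\bA_t,\bg)<\frac{t}{\kappa\theta S}.
\end{equation}

The next lemma is a form of the S-procedure~\cite{Pol}, and its case (c) corresponds to the ``hard case'' of trust-region problems~\cite{More}. We prove it because the outage analysis needs the explicit maximizer.

\begin{lemma}\label{l:dual}
Let $\bA$ be Hermitian with smallest eigenvalue $-\nu<0$. For $0\le\lambda<1/\nu$ put $\bx_\lambda=(\bI+\lambda\bA)^{-1}\bg$ and $F(\lambda)=\bg^\dag\bx_\lambda$. Then $F$ is convex, $F'(\lambda)=-\bx_\lambda^\dag\bA\bx_\lambda$, and
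\[
\Phi(\bA,\bg)=\inf_{0\le\lambda<1/\nu}F(\lambda)=\|\bx\|^2 .
\]
The maximum is attained at $\bx/\|\bx\|$, where
\begin{itemize}
\item[(a)] $\bx=\bg$ if $\bg^\dag\bA\bg\le0$;
\item[(b)] $\bx=\bx_\lambda$ if $F'(\lambda)=0$ for some $\lambda\in(0,1/\nu)$;
\item[(c)] $\bx=\bar\bx+(\bar\bx^\dag\bA\bar\bx/\nu)^{1/2}\bv$ otherwise. Here $\bar\bx=\lim_{\lambda\uparrow1/\nu}\bx_\lambda$, and $\bv$ is a unit eigenvector for $-\nu$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
Differentiation gives the formula for $F'$ and $F''=2(\bA\bx_\lambda)^\dag(\bI+\lambda\bA)^{-1}\bA\bx_\lambda\ge0$. For feasible $\bw$, the Cauchy--Schwarz inequality gives $|\bg^\dag\bw|^2\le F(\lambda)\,\bw^\dag(\bI+\lambda\bA)\bw\le F(\lambda)$.

In case (c), $F'<0$ throughout, so $F$ is bounded. Hence $\bg$ is orthogonal to the eigenspace of $-\nu$. It follows that $\bar\bx$ exists, $\bar\bx\perp\bv$, $\bar\bx^\dag\bA\bar\bx\ge0$ and $\bx^\dag\bA\bx=0$.

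In all three cases there is therefore a $\lambda\in[0,1/\nu]$ with $(\bI+\lambda\bA)\bx=\bg$, $\bx^\dag\bA\bx\le0$ and $\lambda\bx^\dag\bA\bx=0$. Moreover, $\bg^\dag\bx=F(\lambda)$, understood as a limit in case (c). Thus $F(\lambda)=\|\bx\|^2$, and the feasible vector $\bx/\|\bx\|$ attains this value.
\end{IEEEproof}

If $n=1$, there is no transmit beamformer to choose. If $n\ge2$, then $\bA_t$ is negative definite on $\bp^\perp\neq\{\mathbf0\}$, so Lemma~\ref{l:dual} applies. Put $\bc=\sqrt{\kappa\theta S}\,\bg$ and
\[
\bM(\omega,t)=\bI-\omega\bN_0+\frac{\omega t}{S-t}\bp\bp^\dag-\frac{\bc\bc^\dag}{t}.
\]
By \eqref{e:equiv} and the continuity of $F$, we have $\gopt<t$ exactly when some $\lambda>0$ satisfies $\bI+\lambda\bA_t\succ0$ and $\bc^\dag(\bI+\lambda\bA_t)^{-1}\bc<t$. With $\omega=\lambda(S/t-1)$ this reads, for $0<t<S$,
\begin{equation}\label{e:lmi}
\gopt<t\quad\Longleftrightarrow\quad\bM(\omega,t)\succ0\ \text{ for some }\omega>0 .
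\end{equation}

If $\bp=\mathbf0$, then $\bw_t=\bg/\|\bg\|$ is optimum. Otherwise, choose orthonormal coordinates whose first axis is along $\bp$ and in which the trailing $(n-1)\times(n-1)$ block of $\bB$ is diagonal. These coordinates depend neither on $\alpha$ nor on the source power. Let $\beta_j=1-\omega\,(B_{jj}+1/(\kappa S))$ and define the following functions of $\omega$:
\[
u=\beta_1-\omega^2\sum_{j=2}^n\frac{|B_{1j}|^2}{\beta_j},\qquad
v=\sum_{j=2}^n\frac{|c_j|^2}{\beta_j},\qquad
r=\Bigl|c_1+\omega\sum_{j=2}^n\frac{B_{1j}c_j}{\beta_j}\Bigr|^2 .
\]

\begin{proposition}\label{p:beam}
Let $n\ge2$ and $\bp\ne\mathbf0$. If $v(0)\ge S$, then TZF is optimum and $\gopt=S$. Otherwise, let $\Omega$ be the bounded open interval $\{\omega>0:\beta_2,\dots,\beta_n>0,\ v<S\}$. For $\omega\in\Omega$ let $T(\omega)$ be the largest zero in $[v,S)$ of the polynomial
\[
Q(t)=(t-v)\bigl(u(S-t)+\omega\|\bp\|^2t\bigr)-r(S-t),
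\]
which has degree at most two. Then
\[
\gopt=\inf_{\omega\in\Omega}T(\omega),
\]
and Lemma~\ref{l:dual} with $\bA=\bA_{\gopt}$ gives an optimum $\bw_t$. The function $T$ is quasiconvex, and it can be constant on a subinterval only at its infimum.
\end{proposition}
\begin{IEEEproof}
The normalized projection of $\bg$ on $\bp^\perp$ is the TZF beamformer. It gives $f_1=S$ and $f_2=v(0)$, which proves the first claim.

Now let $v(0)<S$. Since $v$ is continuous and nondecreasing as long as $\beta_2,\dots,\beta_n>0$, the set $\Omega$ is a nonempty interval. For $0<t<S$, the condition $\bM(\omega,t)\succ0$ is equivalent to
\[
\begin{pmatrix}\bI-\omega\bN_0+\frac{\omega t}{S-t}\bp\bp^\dag&\bc\\ \bc^\dag&t\end{pmatrix}\succ0 .
\]
The block with indices $2,\dots,n$ is $\mathrm{diag}(\beta_2,\dots,\beta_n)$. Its $2\times2$ Schur complement has last diagonal entry $t-v$ and determinant $Q(t)/(S-t)$. Thus $\bM(\omega,t)\succ0$ if and only if $\omega\in\Omega$, $t>v$ and $Q(t)>0$. We have $Q(v)\le0<Q(S)$, and $\bM$ is nondecreasing in $t$ in the semidefinite order. Therefore
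\[
\bM(\omega,t)\succ0\quad\Longleftrightarrow\quad\omega\in\Omega\ \text{ and }\ t>T(\omega).
\]
With \eqref{e:lmi}, this gives $\gopt=\inf T<S$. By \eqref{e:equiv}, the maximizer in $\Phi(\bA_{\gopt},\bg)$ has $f_1,f_2\ge\gopt$.

Since $\bM$ is affine in $\omega$, each set $\{T<t\}$ is an interval. Suppose that $T=t_0$ on a subinterval. Then the polynomial $\omega\mapsto\det\bM(\omega,t_0)$ vanishes there, and hence everywhere. So $\bM(\omega,t_0)$ is never positive definite, and $T\ge t_0$ on $\Omega$.
\end{IEEEproof}

Consequently, golden-section search applies to $T$, at $O(n)$ operations per step. The beamformer is then recovered by one more eigendecomposition and a bisection on the monotone function $F'$. No semidefinite program is needed.

\section{Optimizing $\alpha$ Jointly with the Beamformers}\label{s:alpha}
For $n=1$ the best time split is given by~\cite[Prop.~3]{Moh}, so let $n\ge2$. The relay must spend all of its harvested energy. The following lemma shows that surplus energy does no harm.

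\begin{lemma}\label{l:mono}
For $n\ge2$, $\gopt$ is nondecreasing in $\alpha$.
\end{lemma}
\begin{IEEEproof}
Let $(\bw_r,\bw_t)$ be optimum at $\kappa$, and let $\kappa'>\kappa$. Take a unit vector $\bv$ with $\bw_r^\dag\bH\bv=0$, and rotate its phase so that $\mathrm{Re}(\bw_t^\dag\bg\bg^\dag\bv)\ge0$. There is a $y>0$ for which $\bw_t'=(\sqrt\kappa\,\bw_t+y\bv)/\sqrt{\kappa'}$ has unit norm. Replacing $(\kappa,\bw_t)$ by $(\kappa',\bw_t')$ preserves the first term in \eqref{e:gopt} and does not decrease the second.
\end{IEEEproof}

\begin{proposition}\label{p:alpha}
(i) Already for $m=n=2$, the function $R$ can have a local maximum in $(0,1)$ that is not global.

(ii) Let $n\ge2$, and let $a,\theta,\eta$ and the real and imaginary parts of the channel entries be rational. Given an integer $L\ge1$, one can compute a rational $\hat\alpha$ with $R(\hat\alpha)\ge\max_\alpha R(\alpha)-2^{-L}$ in time polynomial in $L$ and the total bit size of the input.
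\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{a:alpha}.
\end{IEEEproof}

Part (i) shows that a local search over $\alpha$ can fail. Part (ii) replaces the grid of~\cite{Moh}, whose size is exponential in the number of bits of resolution. It uses a general decision procedure for polynomial inequalities, so it is a complexity guarantee rather than a real-time method.

\section{Delay-Constrained Throughput of the Optimum Scheme}\label{s:out}
Let the source use a fixed rate $R_c>0$, and put $z=2^{R_c}-1$ and $\Pout=\Pr(\gopt<z)$. Define
\[
\varepsilon=\frac za,\qquad q=\frac1{\kappa\theta},\qquad \delta_0=\frac1{\kappa\sigma^2z}.
\]
Without LI, the optimum SINR is $\min(S,\kappa\theta S\|\bg\|^2)$. Its outage probability is
\begin{equation}\label{e:P0}
\mathsf P_0=P(m,\varepsilon)+\frac1{\Gamma(m)}\int_\varepsilon^\infty P\Bigl(n,\frac{q\varepsilon}{y}\Bigr)y^{m-1}e^{-y}\,dy .
\end{equation}

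\subsection{Exact Outage Probability}
For $x>1$ and $\lambda>0$ we use the abbreviations
\[
\zeta=\frac qx,\qquad\delta=\delta_0\Bigl(1-\frac1x\Bigr),\qquad
\varphi(\nu)=\frac{(1-\lambda\nu)_+^2}{1+\zeta\lambda^2\nu}.
\]

\begin{proposition}\label{p:out}
Let $m,n\ge1$, $k=\min(m,n)-1$ and $d=|m-n|$. For all $\alpha\in(0,1)$ and all $a,\theta,\sigma,z>0$, the optimum scheme has outage probability
\begin{equation}\label{e:main}
\boxed{\ \Pout=\mathsf P_0+\frac{\varepsilon^m}{\Gamma(m)\Gamma(n)}\int_1^\infty\!\!\int_0^\infty
\frac{\zeta^n\,e^{-\varepsilon x-\zeta-\delta}}{(1+\zeta\lambda)^2}\,D(x,\lambda)\,d\lambda\,dx\ }
\end{equation}
where
\begin{equation}\label{e:D}
D(x,\lambda)=\frac{\varphi(\delta)^{\,n-1-k}}{\prod_{i=0}^{k-1}i!\,(i+d)!}\,
\det\left[\int_0^\infty\ell^{\,i+j+d}e^{-\ell}\,\varphi\bigl(\delta+(x-1)\ell\bigr)\,d\ell\right]_{i,j=0}^{k-1}.
\end{equation}
\end{proposition}
\begin{IEEEproof}
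See Appendix~\ref{a:out}.
\end{IEEEproof}

Each entry in \eqref{e:D} is an integral over a finite interval of $e^{-\ell}$ times a polynomial divided by a linear function. Polynomial division expresses it through incomplete gamma functions and the exponential integral $E_1$. Hence \eqref{e:main} requires two numerical integrations, whatever the array sizes.

The proof rests on two cancellations. Averaging over $\bg$ produces a denominator that cancels a factor of the eigenvalue density of $\bA_z$. The positive eigenvalue of $\bA_z$ is then left with a pure exponential weight, and integrating over it undoes a Laplace inversion.

\begin{corollary}\label{c:thr}
With a fixed time split, the delay-constrained throughput of the optimum scheme is $R_c(1-\alpha)(1-\Pout(\alpha))$, with $\Pout$ given by \eqref{e:main}. If $n\ge2$ and $\alpha$ is instead chosen optimally in each block, the throughput is
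\[
R_c\int_0^1\bigl(1-\Pout(\alpha)\bigr)\,d\alpha .
\]
\end{corollary}
\begin{IEEEproof}
The first expression is the definition used in~\cite{Moh}. In the second case the best choice is the smallest split that avoids outage (compare~\cite{Cha}). By Lemma~\ref{l:mono} and continuity, the splits that avoid outage form either the empty set or an interval $[\alpha_{\min},1)$. The throughput of the block is $R_c$ times the length of this set, and Fubini's theorem gives its mean.
\end{IEEEproof}

\begin{Remark}
Appendix~\ref{a:out} finds the outage probability conditional on $\bh$; see \eqref{e:cond}. The result therefore extends to any fading law of $\bh$ that is independent of $(\bg,\bH)$, by averaging \eqref{e:cond} over the law of $\|\bh\|^2$.
\end{Remark}

\subsection{High-SNR Behavior}
For $n\ge2$ let
\[
C=\frac1{\Gamma(m)\Gamma(n)}\int_1^\infty\!\!\int_0^\infty\frac{\zeta^ne^{-\zeta-\delta}D(x,\lambda)}{(1+\zeta\lambda)^2}\,d\lambda\,dx,
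\]
and for $m<n$ let
\[
C_0=\frac1{m!}\Bigl(1-P(n,q)+\frac{q^m\,\Gamma(n-m)}{\Gamma(n)}P(n-m,q)\Bigr).
\]

\begin{proposition}\label{p:asym}
For $n\ge2$ we have $0<C<\infty$. As $a\to\infty$ with $\kappa,\theta,\sigma,z$ fixed,
\begin{equation}\label{e:asym}
\Pout\sim\begin{cases}
(C_0+C)\,\varepsilon^m,& m<n,\\[1mm]
\dfrac{q^n}{n!\,(n-1)!}\,\varepsilon^n\ln\dfrac1\varepsilon,& m=n\ge2,\\[3mm]
\dfrac{\Gamma(m-n)\,q^n}{n!\,\Gamma(m)}\,\varepsilon^n,& m>n,\ (m,n)\ne(2,1),\\[3mm]
(q+e^{-\delta_0})\,\varepsilon,& (m,n)=(2,1),\\[1mm]
e^{-\delta_0},& m=n=1.
\end{cases}
\end{equation}
The ratio $\Pout/\mathsf P_0$ tends to one if and only if $m\ge n$ and $m+n\ge4$. Moreover, for $m,n\ge2$ and all values of the parameters,
\begin{equation}\label{e:unif}
0\le\Pout-\mathsf P_0\le\frac{\sqrt\pi\,q^{\,n-1/2}}{\Gamma(m)\Gamma(n)}\,\varepsilon^m .
\end{equation}
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{a:asym}.
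\end{IEEEproof}

Thus the optimum scheme has diversity order $\min(m,n)$ unless $m=n=1$. The bound \eqref{e:unif} does not involve $\sigma$. For $m,n\ge2$ the full diversity order therefore survives even if the LI power grows arbitrarily with the SNR. For $m\ge n\ge2$, the convergence $\Pout/\mathsf P_0\to1$ is uniform in $\sigma$.

\section{Comparison and Discussion}\label{s:disc}
The following table compares the orders of decay in \eqref{e:asym} with those of~\cite[Props.~5, 6]{Moh}, for $m,n\ge2$.
\begin{center}
\begin{tabular}{c|ccc}
 & TZF & RZF & Optimum\\\hline
$m\le n-2$ & $\varepsilon^m$ & $\varepsilon^{m-1}$ & $\varepsilon^m$\\
$m=n-1$ & $\varepsilon^m\ln(1/\varepsilon)$ & $\varepsilon^{m-1}$ & $\varepsilon^m$\\
$m=n$ & $\varepsilon^{m-1}$ & $\varepsilon^{m-1}$ & $\varepsilon^m\ln(1/\varepsilon)$\\
$m\ge n+1$ & $\varepsilon^{n-1}$ & $\varepsilon^n$ & $\varepsilon^n$
\end{tabular}
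\end{center}
With equal arrays, the optimum scheme gains a full diversity order over both zero-forcing schemes. With one extra transmit antenna, it removes the logarithmic factor of TZF. When $m<n$, outage is dominated by blocks in which the first hop is barely above the threshold. The LI still matters in these blocks, and $C$ is its exact cost.

Two special cases provide checks. Let $m=1$, $n\ge2$ and $\sigma\to\infty$, so that $\delta\to0$ and $D\to1$. The conditional outage probability \eqref{e:cond} tends to $P(n,\zeta)+\zeta^{n-1}e^{-\zeta}/\Gamma(n)=P(n-1,\zeta)$. This is the TZF value, as it must be when the relay is forced to null the LI at its transmitter. For $m=n=1$, \eqref{e:asym} recovers the outage floor found in~\cite{Moh} for matched filtering.

\section{Conclusion}\label{s:conc}
We obtained the exact outage probability and delay-constrained throughput of optimum beamforming at a wireless-powered FD relay, for arbitrary array sizes. The formula gives the diversity order and the leading constant, and identifies the configurations in which LI is asymptotically harmless. We also removed the semidefinite programs from the beamformer design and proved that the joint design is solvable in polynomial time. The best fixed time split in the delay-constrained mode still requires a scalar numerical maximization of the expression in Corollary~\ref{c:thr}. Correlated LI channels are not covered by our analysis.

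\appendices
\section{Proof of Proposition~\ref{p:alpha}}\label{a:alpha}
(i) Take $a=2$, $\theta=1$, $\eta=1/2$ and
\[
\bh=\begin{pmatrix}1\\0\end{pmatrix},\qquad\bg=\begin{pmatrix}10\\3\end{pmatrix},\qquad\bH=10^3\begin{pmatrix}1&0\\1&0\end{pmatrix}.
\]
Then $f_1=1+(1+4\cdot10^6\kappa|w_1|^2)^{-1}$ and $f_2=2\kappa|10w_1+3w_2|^2$.
\begin{itemize}
\item At $\alpha=1/101$ we have $\kappa=1/200$. The choice $\bw=\bg/\|\bg\|$ gives $f_1,f_2>1$, so $R>0.99$.
\item At $\alpha=1/10$ we have $\kappa=1/18$. If $|w_1|\le0.01$, then $f_2\le3.1^2/9<1.1$. Otherwise $f_1<1.1$. Hence $\gopt<1.1$ and $R<0.97$.
\item At $\alpha=2/11$ we have $\kappa=1/9$. The choice $\bw=(0,1)^T$ gives $f_1=f_2=2$, so $R>1.29$.
\end{itemize}
Thus $R$ has a local maximum in $(0,1/10)$. By Lemma~\ref{l:mono}, its value is below $\log_22.1<1.08$, so it is not global.

(ii) We use Collins' theorem~\cite{Col}: for a fixed number of real variables, the truth of a first-order sentence built from rational polynomial inequalities can be decided in time polynomial in the length of the sentence, the degrees and the bit size of the coefficients.

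In the original coordinates, $S$ and the real and imaginary parts of $\bp\bp^\dag$, $\bB$ and $\bg\bg^\dag$ are rational. The leading principal minors of $\kappa t(S-t)\bM(\omega,t)$ are therefore rational polynomials in $(\kappa,t,\omega)$ of degree $O(n)$. They can be computed in polynomial time by interpolation. Let $\kappa>0$ and $0<t<S$. By \eqref{e:lmi} and Sylvester's criterion, $\gopt\ge t$ holds exactly when, for every $\omega>0$, one of these minors is nonpositive.

Put $\epsilon_0=2^{-L-2}$. On each interval $2^i\le1+t<2^{i+1}$ with $0\le i\le\log_2(1+S)$, the Taylor series of $\log_2(1+t)$ about the midpoint converges geometrically with ratio at most $1/3$. Truncation and rounding give a piecewise polynomial $\Lambda$ with $|\Lambda(t)-\log_2(1+t)|\le\epsilon_0$ on $(0,S)$. It has degree $O(L)$, and rational coefficients of polynomial total size. For rational $\varrho$, consider the sentence
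\[
\exists\,\kappa>0\ \ \exists\,t\in(0,S):\qquad\gopt\ge t\quad\text{and}\quad\eta\Lambda(t)\ge\varrho(\eta+\kappa).
\]
It has three real variables, so it is decidable in polynomial time.

Let $R^*=\max R$. Since $1-\alpha=\eta/(\eta+\kappa)$, the sentence is true for $\varrho<R^*-\epsilon_0$ and false for $\varrho>R^*+\epsilon_0$. Bisection on $[-1,S+2]$ yields a $\varrho\ge R^*-2\epsilon_0$ for which it is true. Now add the constraint $\alpha_0\le\kappa/(\eta+\kappa)\le\alpha_1$, starting with $[\alpha_0,\alpha_1]=[0,1]$. Halve this interval repeatedly, keeping the sentence true, until its length is at most $\epsilon_0/(1+S)$. For a witness $(\kappa,t)$, Lemma~\ref{l:mono} and $\log_2(1+t)\le1+S$ give
\[
R(\alpha_1)\ge(1-\alpha_1)\log_2(1+t)\ge\varrho-2\epsilon_0\ge R^*-2^{-L}.
\]
Take $\hat\alpha=\alpha_1$. The two bisections use $O(L+\log(2+S))$ decisions.\hfill$\blacksquare$

\section{Proof of Proposition~\ref{p:out}}\label{a:out}
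Condition on $\bh$ and put $x=S/z=\|\bh\|^2/\varepsilon$. Outage is certain if $x<1$, so let $x>1$. Complete $\be$ to an orthonormal basis. In this basis the first row of $\bH$ is $\bp^\dag$, and the remaining rows determine $\bB$. By the unitary invariance of $\bH$, the matrix $\bA_z/\sigma^2$ has the law of
\[
\bA=\tilde\bp\tilde\bp^\dag-\bN,\qquad\bN=\delta\bI+(x-1)\bZ^\dag\bZ,
\]
where $\tilde\bp\in\mathbb C^n$, $\bZ\in\mathbb C^{(m-1)\times n}$ and $\bg$ are independent and standard Gaussian. By \eqref{e:equiv}, the outage event is $\{\Phi(\bA,\bg)<\zeta\}$. We shall prove that
\begin{equation}\label{e:cond}
\Pr(\gopt<z\mid\bh)=P(n,\zeta)+\frac{\zeta^ne^{-\zeta-\delta}}{\Gamma(n)\,x^{m-1}}\,J(x),\qquad
J(x)=\int_0^\infty\frac{D(x,\lambda)}{(1+\zeta\lambda)^2}\,d\lambda .
\end{equation}
Since $x$ has density $\varepsilon^mx^{m-1}e^{-\varepsilon x}/\Gamma(m)$, this implies \eqref{e:main}.

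For $n=1$, outage means that $|g|^2<\zeta$ or $|\tilde p|^2>N$. The second event has probability $\E\{e^{-N}\}=e^{-\delta}x^{1-m}$ and is independent of the first. As $D=1$ and $J=1/\zeta$, this is \eqref{e:cond}.

Let $n\ge2$ from now on. Sums and products over $j$ run from $2$ to $n$. Denote the eigenvalues of $\bA$ by $\mu\ge-\nu_2\ge\dots\ge-\nu_n$, and put $\boldsymbol\nu=(\nu_2,\dots,\nu_n)$. All $\nu_j$ are positive, because $\bA$ is negative definite on $\tilde\bp^\perp$. Since $\Phi\le\|\bg\|^2$,
\begin{equation}\label{e:split}
\Pr(\Phi<\zeta)=P(n,\zeta)+\E\{G_{\bA}(\zeta)\},\qquad G_{\bA}(y)=\Pr(\Phi<y\le\|\bg\|^2\mid\bA).
\end{equation}
If $\mu\le0$, then $\Phi=\|\bg\|^2$ and $G_{\bA}=0$.

\subsection{Averaging over the Second Hop}
Let $\chi_b(y)=e^{-by}$ for $y\ge0$, and let $*$ denote convolution on $[0,\infty)$. Define
\[
\Psi_{\boldsymbol\nu}(y)=\int_0^{1/\nu_n}\bigl(\chi_\lambda*\chi_\lambda*\chi_{\lambda^2\nu_2}*\dots*\chi_{\lambda^2\nu_n}\bigr)(y)\prod_j(1-\lambda\nu_j)^2\,d\lambda .
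\]
This function is continuous, lies between $0$ and $y^n/(n!\,\nu_n)$, and does not depend on $\mu$. For $V>0$ its Laplace transform is
\begin{equation}\label{e:Psihat}
\widehat\Psi_{\boldsymbol\nu}(V)=\int_0^{1/\nu_n}\frac1{(V+\lambda)^2}\prod_j\frac{(1-\lambda\nu_j)^2}{V+\lambda^2\nu_j}\,d\lambda .
\end{equation}

\begin{lemma}\label{l:G}
If $\mu>0$, then $G_{\bA}(y)=e^{-y}\,\Psi_{\boldsymbol\nu}(\mu y)\big/\prod_j(\mu+\nu_j)$ for all $y>0$.
\end{lemma}
\begin{IEEEproof}
Fix $\bA$ and work in its eigenbasis. The variables $y_i=|g_i|^2$, $1\le i\le n$, are independent unit exponentials. Let
\[
\mathcal Y=\Bigl\{\mathbf y\in(0,\infty)^n:\ \mu y_1>\sum_j\nu_jy_j\Bigr\}.
\]
Outside $\mathcal Y$ we have $\Phi=\|\bg\|^2$ almost surely, by Lemma~\ref{l:dual}(a). On $\mathcal Y$ the function
\[
F(\lambda)=\frac{y_1}{1+\lambda\mu}+\sum_j\frac{y_j}{1-\lambda\nu_j}
\]
is strictly convex, has $F'(0)<0$, and tends to infinity as $\lambda\uparrow1/\nu_n$. It has a unique critical point $\lambda\in(0,1/\nu_n)$, characterized by
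\begin{equation}\label{e:crit}
y_1=\sum_j\frac{\nu_jy_j}{\mu}\Bigl(\frac{1+\lambda\mu}{1-\lambda\nu_j}\Bigr)^2 .
\end{equation}
Conversely, \eqref{e:crit} with $\lambda\in(0,1/\nu_n)$ and $y_2,\dots,y_n>0$ defines a point of $\mathcal Y$. We may therefore parametrize $\mathcal Y$ bijectively by $\lambda\in(0,1/\nu_n)$ and $t_2,\dots,t_n>0$, through
\[
y_j=\frac{\mu(1-\lambda\nu_j)^2}{\mu+\nu_j}\,t_j,\qquad y_1=(1+\lambda\mu)^2\sum_j\frac{\nu_jt_j}{\mu+\nu_j}.
\]
Lemma~\ref{l:dual}(b) and direct substitution give
\[
\Phi=\frac{y_1}{(1+\lambda\mu)^2}+\sum_j\frac{y_j}{(1-\lambda\nu_j)^2}=\sum_jt_j,\qquad
\|\bg\|^2=\sum_j(1+\lambda^2\mu\nu_j)\,t_j .
\]
The Jacobian is the derivative of \eqref{e:crit} in $\lambda$ at fixed $y_2,\dots,y_n$, multiplied by $\prod_j\partial y_j/\partial t_j$. It equals
\[
2(1+\lambda\mu)\Bigl(\sum_j\frac{\nu_jt_j}{1-\lambda\nu_j}\Bigr)\prod_j\frac{\mu(1-\lambda\nu_j)^2}{\mu+\nu_j}.
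\]

For $\xi>0$ put $U=1+\xi$ and
\[
\Pi(\lambda)=\prod_j\frac{\mu(1-\lambda\nu_j)^2}{(\mu+\nu_j)(U+\lambda^2\mu\nu_j)},\qquad
\Sigma(\lambda)=\sum_j\frac{\nu_j}{(1-\lambda\nu_j)(U+\lambda^2\mu\nu_j)}.
\]
Logarithmic differentiation gives $\Pi'=-2(U+\lambda\mu)\,\Pi\Sigma$. Also, $\Pi(1/\nu_n)=0$. Integrating first over the $t_j$ and then by parts in $\lambda$, we obtain
\begin{align*}
\E\{e^{-\xi\Phi};\mathcal Y\}
&=\int_0^{1/\nu_n}2(1+\lambda\mu)\,\Pi\Sigma\,d\lambda
=-\int_0^{1/\nu_n}\frac{1+\lambda\mu}{U+\lambda\mu}\,\Pi'\,d\lambda\\
&=\frac{\Pi(0)}U+\xi\int_0^{1/\nu_n}\frac{\mu\,\Pi(\lambda)}{(U+\lambda\mu)^2}\,d\lambda .
\end{align*}
On the other hand, integrating first over $y_1$ shows that
\[
\E\{e^{-\xi\|\bg\|^2};\mathcal Y\}=U^{-n}\prod_j\frac{\mu}{\mu+\nu_j}=\frac{\Pi(0)}U .
\]
Subtracting the two identities and using \eqref{e:Psihat} gives
\[
\int_0^\infty e^{-\xi y}G_{\bA}(y)\,dy=\frac{\E\{e^{-\xi\Phi}-e^{-\xi\|\bg\|^2}\}}{\xi}
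=\frac{\widehat\Psi_{\boldsymbol\nu}(U/\mu)}{\mu\prod_j(\mu+\nu_j)} .
\]
The right side is the Laplace transform of the claimed expression. That expression is continuous and $G_{\bA}$ is left-continuous, so the two agree for all $y>0$.
\end{IEEEproof}

\subsection{Averaging over the LI Channel}
We use two known densities, stated together in~\cite[Sec.~1]{FZ}. Write $\Delta(s_1,\dots,s_l)=\prod_{i<i'}(s_i-s_{i'})$. Let $\mathbf C$ be Hermitian with eigenvalues $b_1>\dots>b_n$, and let $\bv$ be uniform on the unit sphere of $\mathbb C^n$.
\begin{itemize}
\item (Baryshnikov~\cite{Bar}.) The eigenvalues $\mu_2,\dots,\mu_n$ of the compression of $\mathbf C$ to $\bv^\perp$ have density $\Gamma(n)\Delta(\mu_2,\dots,\mu_n)/\Delta(\mathbf b)$ on $b_1>\mu_2>b_2>\dots>\mu_n>b_n$.
\item (Frumkin and Goldberger~\cite{FG}.) For $s>0$, the eigenvalues of $\mathbf C+s\bv\bv^\dag$ satisfy $\sum_i(\mu_i-b_i)=s$ and $\mu_1>b_1>\mu_2>\dots>\mu_n>b_n$. On this set their density with respect to $d\mu_1\cdots d\mu_{n-1}$ is $\Gamma(n)s^{1-n}\Delta(\mu_1,\dots,\mu_n)/\Delta(\mathbf b)$.
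\end{itemize}
The resemblance between these densities was noted by Faraut and explained in~\cite{FZ}. The next lemma exploits it.

\begin{lemma}\label{l:eig}
Let $\bN\succ0$ be a random matrix whose law is invariant under unitary conjugation, independent of the standard Gaussian vector $\tilde\bp$. Let $\boldsymbol\nu'$ list, in increasing order, the eigenvalues of its trailing $(n-1)\times(n-1)$ block. For every measurable $\psi\ge0$, the eigenvalues of $\tilde\bp\tilde\bp^\dag-\bN$ satisfy
\begin{equation}\label{e:eig}
\E\{\psi(\mu,\boldsymbol\nu);\mu>0\}=\frac1{\Gamma(n)}\,\E\Bigl\{e^{-N_{11}}\int_0^\infty e^{-\mu}\,\psi(\mu,\boldsymbol\nu')\prod_j(\mu+\nu'_j)\,d\mu\Bigr\}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Condition on the eigenvalues $0>b_1\ge\dots\ge b_n$ of $-\bN$, so that $\bN$ is a Haar-distributed conjugate of a fixed matrix. Suppose first that they are distinct. The variable $s=\|\tilde\bp\|^2$ has density $s^{n-1}e^{-s}/\Gamma(n)$ and is independent of the direction of $\tilde\bp$. By the second cited result, $(\mu,\boldsymbol\nu)$ has density
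\[
\frac{e^{-\mu}\prod_j(\mu+\nu_j)}{\Gamma(n)}\cdot e^{-(\mathrm{tr}\,\bN-\sum_j\nu_j)}\cdot\frac{\Gamma(n)\,\Delta(-\nu_2,\dots,-\nu_n)}{\Delta(\mathbf b)}
\]
on $\mu>b_1>-\nu_2>b_2>\dots>-\nu_n>b_n$. The constraint $\mu>b_1$ holds automatically when $\mu>0$. By the first cited result, the last factor is the density of $\boldsymbol\nu'$. Finally, $\mathrm{tr}\,\bN-\sum_j\nu'_j=N_{11}$. This proves \eqref{e:eig} for distinct $b_i$.

Now let $\psi$ be continuous with compact support in $\{\mu>0\}$. By dominated convergence, both sides of \eqref{e:eig} are continuous in $\mathbf b$, so they also agree when some $b_i$ coincide. Such test functions determine the two measures, and the identity follows for all measurable $\psi\ge0$.
\end{IEEEproof}

Apply Lemma~\ref{l:eig} with $\psi=G_{\bA}(\zeta)$, as given by Lemma~\ref{l:G}. The factors $\prod_j(\mu+\nu'_j)$ cancel. The remaining integral over $\mu$ is a value of the Laplace transform \eqref{e:Psihat}:
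\[
\int_0^\infty e^{-\mu}\,\Psi_{\boldsymbol\nu'}(\mu\zeta)\,d\mu=\frac1\zeta\,\widehat\Psi_{\boldsymbol\nu'}\Bigl(\frac1\zeta\Bigr)
=\zeta^n\int_0^\infty\frac{\prod_j\varphi(\nu'_j)}{(1+\zeta\lambda)^2}\,d\lambda .
\]
The entry $N_{11}$ depends only on the first column of $\bZ$, and $\boldsymbol\nu'$ depends only on the matrix $\bZ'$ of the other columns. They are therefore independent, and $\E\{e^{-N_{11}}\}=e^{-\delta}x^{1-m}$. Substitution in \eqref{e:split} gives \eqref{e:cond}, provided that
\begin{equation}\label{e:DE}
D(x,\lambda)=\E\Bigl\{\prod_j\varphi(\nu'_j)\Bigr\}.
\end{equation}

It remains to verify \eqref{e:DE}. The $\nu'_j$ are the numbers $\delta+(x-1)\ell$, where $\ell$ runs through the eigenvalues of $\bZ'^\dag\bZ'$ and $\bZ'$ is standard Gaussian of size $(m-1)\times(n-1)$. Of these eigenvalues, $n-1-k$ are zero. The other $k$, taken in random order, have the complex Wishart density
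\[
\frac{\Delta(\ell_1,\dots,\ell_k)^2\prod_{i=1}^k\ell_i^de^{-\ell_i}}{k!\prod_{i=0}^{k-1}i!\,(i+d)!},\qquad\ell_i>0 .
\]
Andr\'eief's identity states that $\int\Delta(\ell_1,\dots,\ell_k)^2\prod_if(\ell_i)\,d\ell_i=k!\det[\int\ell^{i+j}f(\ell)\,d\ell]_{i,j=0}^{k-1}$; see~\cite{For} for both facts. Taking $f(\ell)=\ell^de^{-\ell}\varphi(\delta+(x-1)\ell)$ shows that the right side of \eqref{e:DE} equals \eqref{e:D}.\hfill$\blacksquare$

\section{Proof of Proposition~\ref{p:asym}}\label{a:asym}
We first treat $\mathsf P_0$. Recall that $P(l,y)\le y^l/l!$ and that $P(l,y)=y^l/l!+O(y^{l+1})$ for bounded $y$.
\begin{itemize}
\item For $m<n$, write $\mathsf P_0=\E\{P(m,\varepsilon\max(1,q/\|\bg\|^2))\}$. Dominated convergence gives $\mathsf P_0/\varepsilon^m\to\E\{\max(1,q/\|\bg\|^2)^m\}/m!=C_0$.
\item For $m>n$, dominated convergence in \eqref{e:P0} gives $\mathsf P_0/\varepsilon^n\to q^n\Gamma(m-n)/(n!\,\Gamma(m))$.
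\item For $m=n$, \eqref{e:P0} gives
\[
\mathsf P_0=\frac{(q\varepsilon)^n}{n!\,\Gamma(n)}\int_\varepsilon^\infty\frac{e^{-y}}y\,dy+O(\varepsilon^n)=\frac{(q\varepsilon)^n\ln(1/\varepsilon)}{n!\,\Gamma(n)}+O(\varepsilon^n).
\]
\end{itemize}

Next, \eqref{e:main} can be written as
\begin{equation}\label{e:gap}
\Pout-\mathsf P_0=\frac{\varepsilon^m}{\Gamma(m)\Gamma(n)}\int_1^\infty e^{-\varepsilon x-\zeta-\delta}\,\zeta^nJ(x)\,dx .
\end{equation}
Let $n\ge2$. The product in \eqref{e:DE} lies in $(0,1]$ for $\lambda<1/\nu'_n$ and vanishes otherwise. Hence
\begin{equation}\label{e:J}
0<J(x)\le\E\Bigl\{\int_0^{1/\nu'_n}\frac{d\lambda}{(1+\zeta\lambda)^2}\Bigr\}=\E\Bigl\{\frac1{\zeta+\nu'_n}\Bigr\}.
\end{equation}
Since $\zeta+\nu'_n\ge\zeta+\delta\ge\min(q,\delta_0)$, the function $J$ is bounded. As $\zeta^n=(q/x)^n$ is integrable on $(1,\infty)$, we get $0<C<\infty$. Dominated convergence in \eqref{e:gap} then gives $\Pout-\mathsf P_0\sim C\varepsilon^m$.

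For $n=1$ we have $\zeta J=1$. The substitution $y=\varepsilon x$ in \eqref{e:gap} and dominated convergence give $\Pout-\mathsf P_0\sim e^{-\delta_0}\varepsilon^{m-1}/\Gamma(m)$.

Adding these estimates to those for $\mathsf P_0$ proves \eqref{e:asym}. The difference $\Pout-\mathsf P_0$ is $o(\mathsf P_0)$ exactly when $m\ge n\ge2$, or $n=1$ and $m\ge3$. This is the stated criterion.

Finally, let $m,n\ge2$. The largest eigenvalue of $\bZ'^\dag\bZ'$ is at least $|Z'_{11}|^2$, and $\E\{|Z'_{11}|^{-1}\}=\sqrt\pi$. By \eqref{e:J} and the inequality $\zeta+\nu'_n\ge2\sqrt{\zeta\nu'_n}$,
\[
J(x)\le\frac{\sqrt\pi}{2\sqrt{\zeta(x-1)}} .
\]
The integral in \eqref{e:gap} is therefore at most
\[
\frac{\sqrt\pi}2\,q^{\,n-1/2}\int_1^\infty\frac{dx}{x^{3/2}\sqrt{x-1}}=\sqrt\pi\,q^{\,n-1/2},
\]
which proves \eqref{e:unif}.\hfill$\blacksquare$

\end{document}
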